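\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\orb}{\mathbf{OR}}
\newcommand{\opb}{\mathbf{OP}}
\newcommand{\tog}{\operatorname{Tog}}
\newcommand{\row}{\operatorname{Row}}
\newcommand{\gyr}{\operatorname{Gyr}}
\newcommand{\comp}{\operatorname{comp}}

\begin{document}

\title{Antichain toggling and mixed transfer maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 06A07}
\keywords{antichain, chain polytope, gyration, order ideal, piecewise-linear toggle, rowmotion, toggle group, transfer map}

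\begin{abstract}
In this paper, we give a short proof of Joseph's explicit isomorphism between the toggle groups of antichains and of order ideals of a finite poset, including its piecewise-linear form. To every order ideal we attach a map from the chain polytope to the order polytope. Adding an element to the ideal changes this map by the order toggle at that element, applied after the map, and equally by the antichain toggle, applied before it. This identity takes three lines of arithmetic to check, and both directions of the isomorphism follow formally. So do the toggle descriptions of rowmotion and the correspondence between the two kinds of gyration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The \textbf{toggle group} of a finite poset $P$ goes back to Cameron and Fon-Der-Flaass~\cite{CF}. It acts on the order ideals of $P$, and has one generator $t_e$ for each $e\in P$, which switches the membership of $e$ whenever that is allowed. Striker~\cite{StrGen} carried the construction over to arbitrary families of sets, obtaining in particular toggles $\tau_e$ on antichains. Einstein and Propp~\cite{EP} extended the $t_e$ to Stanley's order polytope~\cite{Sta}, and Joseph~\cite{Jos} extended the $\tau_e$ to the chain polytope.

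The main theorem of~\cite{Jos} says that the natural bijection between these two polytopes carries one toggle group onto the other. It gives an explicit word $t_e^*$ in antichain toggles that corresponds to $t_e$, and an explicit word $\tau_e^*$ in order toggles that corresponds to $\tau_e$. Joseph and Roby~\cite{JR} later lifted the theorem to birational and noncommutative labelings.

In Section~\ref{sec:comb}, we recall the two words and state the theorem for antichains and order ideals. In Section~\ref{sec:pl}, we prove it for polytopes (Theorem~\ref{thm:main}), from which the combinatorial case follows by restriction. The proof in~\cite{Jos} first follows the labels through all the toggles of $t_e^*$, by a computation with nested maxima and a downward induction. It then reaches $\tau_e^*$ by an induction on $e$, which needs a separate inductive lemma on products of the words $\tau_x^*$. We replace all of this with one identity. For each order ideal $I$ we define a map $\Phi_I$ between the polytopes, with $\Phi_\emptyset$ the natural bijection, such that
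\[
\Phi_J=t_e\,\Phi_I=\Phi_I\,\tau_e
\qquad\text{whenever $I$ and $J$ differ only in $e$.}
\]
Thus the two toggles at $e$ correspond exactly, once the bijection is chosen to suit $e$. The words $t_e^*$ and $\tau_e^*$ just account for the passage back to $\Phi_\emptyset$. We never compute the effect of more than one toggle on a labeling.

The closest earlier arguments concern \textbf{rowmotion}, the map of Brouwer and Schrijver~\cite{BS} named by Striker and Williams~\cite{SW}. Einstein and Propp~\cite{EP} related its toggle description to the transfer maps. Johnson and Liu~\cite[Lemma~2.13 and Proposition~2.17]{JL} give short proofs of that result and of its antichain counterpart from~\cite{JR}, by inspecting the labels partway through a sweep of toggles. The two evaluations in our Lemma~\ref{lem:key} are essentially single steps of those two sweeps. What we add is that both steps can be read as the same change of a single map $\Phi_I$, and that this gives the isomorphism of the full groups; we have not seen this observation elsewhere. Related interpolations appear in Thomas and Williams's toggling of an acyclic graph at extremal vertices~\cite{TW}, and in the partial transfer maps of Fang, Fourier, Litza, and Pegel~\cite{FFLP}. There the graph or the polytope varies, whereas all of our maps have the same source and target.

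The new proof is in Subsection~\ref{subsec:iso}. The material before it consists of definitions and standard facts, which we prove so that nothing depends on a cited result. Subsection~\ref{subsec:row} recovers the theorems of~\cite{Jos} on rowmotion and gyration, and Section~\ref{sec:future} discusses other settings.

\section{Toggle groups for order ideals and antichains}\label{sec:comb}

\subsection{Poset terminology and notation}
Fix a finite poset $P$. We write $x\lessdot y$ or $y\gtrdot x$ when $y$ covers $x$. The order ideals (downward closed subsets) of $P$ form the set $\calj(P)$, and the antichains form the set $\cala(P)$. Sending an antichain to the order ideal it generates is a bijection $\bfI:\cala(P)\to\calj(P)$. A \textbf{linear extension} of a subset of $P$ is a listing of its elements in which $x$ precedes $y$ whenever $x<y$. Juxtaposition of maps denotes composition, so the rightmost map acts first.

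\subsection{Toggle groups of $\calj(P)$ and $\cala(P)$}

\begin{defn}[\cite{CF,StrGen}]
Let $e\in P$. The \textbf{order toggle} $t_e$ sends $I\in\calj(P)$ to the symmetric difference $I\triangle\{e\}$ if this is an order ideal, and fixes $I$ if not. The \textbf{antichain toggle} $\tau_e$ is defined on $\cala(P)$ in the same way. These two families generate the groups $\tog_\calj(P)$ and $\tog_\cala(P)$, respectively.
\end{defn}

\begin{defn}[\cite{Jos}]\label{def:star}
Let $e_1,\dots,e_k$ be the elements covered by $e$, and let $(x_1,\dots,x_m)$ be a linear extension of $\{x\in P\mid x<e\}$. Set
\[
t_e^*:=\tau_{e_1}\cdots\tau_{e_k}\,\tau_e\,\tau_{e_1}\cdots\tau_{e_k},
\qquad
\eta_e:=t_{x_1}\cdots t_{x_m},
\qquad
\tau_e^*:=\eta_e\,t_e\,\eta_e^{-1}.
\]
\end{defn}

Our proof is valid for any choice of the two listings, so it also shows that $t_e^*$ and $\tau_e^*$ do not depend on them.

\begin{thm}[{\cite[Theorems~2.15 and~2.19, Corollary~2.22]{Jos}}]\label{thm:comb}
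For every $e\in P$, we have $\bfI\,t_e^*=t_e\,\bfI$ and $\bfI\,\tau_e=\tau_e^*\,\bfI$. The assignment $\tau_e\mapsto\tau_e^*$ extends to an isomorphism $\tog_\cala(P)\to\tog_\calj(P)$, whose inverse sends $t_e$ to $t_e^*$.
\end{thm}

We will prove this together with Theorem~\ref{thm:main}.

\section{Piecewise-linear generalization}\label{sec:pl}

\subsection{Poset polytopes}
The \textbf{weight} of a chain under a labeling $g:P\to[0,1]$ is the sum of its labels; the empty chain has weight $0$. We take the maximum of an empty set of labels to be $0$ and the minimum to be $1$. This has the same effect as adjoining a top and a bottom element to $P$, as is done in~\cite{Jos}.

\begin{defn}[\cite{Sta}]
The \textbf{chain polytope} $\calc(P)$ consists of the labelings $g:P\to[0,1]$ under which every chain has weight at most $1$. The polytopes $OR(P)$ and $OP(P)$ consist of the order-reversing and the order-preserving labelings $P\to[0,1]$, respectively.
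\end{defn}

We identify subsets with their indicator functions. Then $\cala(P)$ and $\calj(P)$ are the sets of $\{0,1\}$-valued points of $\calc(P)$ and $OR(P)$.

For $g\in\calc(P)$ and $x\in P$, let $a_g(x)$ be the largest weight of a chain strictly \emph{above} $x$, and $b_g(x)$ the largest weight of a chain strictly \emph{below} $x$. Define
\[
\orb(g)(x):=g(x)+a_g(x),\qquad \opb(g)(x):=g(x)+b_g(x).
\]
These are the largest weights of chains with least element $x$ and with greatest element $x$. As labels are nonnegative, enlarging a chain never lowers its weight. Hence $\orb(g)\in OR(P)$, $\opb(g)\in OP(P)$, and
\begin{equation}\label{eq:ab}
a_g(x)=\max_{y\gtrdot x}\orb(g)(y),\qquad b_g(x)=\max_{y\lessdot x}\opb(g)(y).
\end{equation}

\begin{prop}[\cite{Sta}]\label{prop:transfer}
The maps $\orb:\calc(P)\to OR(P)$ and $\opb:\calc(P)\to OP(P)$ are bijections, and $\orb$ restricts to $\bfI$ on $\cala(P)$.
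\end{prop}

\begin{proof}
Let $f\in OR(P)$. By~\eqref{eq:ab}, read from the top of $P$ downward, a point $g\in\calc(P)$ satisfies $\orb(g)=f$ if and only if $g(x)=f(x)-\max_{y\gtrdot x}f(y)$ for all $x$. This formula does define a point of $\calc(P)$: its values are nonnegative, and along a chain $x_1<\dots<x_n$ they sum to at most $\sum_{i<n}(f(x_i)-f(x_{i+1}))+f(x_n)\leq1$. The case of $\opb$ is dual. For an antichain $A$, the value $\orb(A)(x)$ is $1$ if some $y\geq x$ lies in $A$, and $0$ otherwise.
\end{proof}

\subsection{Toggles on poset polytopes}

\begin{defn}[\cite{EP,Jos}]
For $f\in OR(P)$ and $g\in\calc(P)$, the labelings $t_e(f)$ and $\tau_e(g)$ agree with $f$ and $g$ away from $e$, and
\[
t_e(f)(e):=\max_{y\gtrdot e}f(y)+\min_{y\lessdot e}f(y)-f(e),
\qquad
\tau_e(g)(e):=1-b_g(e)-g(e)-a_g(e).
\]
\end{defn}

The second value is $1$ minus the largest weight of a maximal chain through $e$, which is how it is written in~\cite{Jos}.

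\begin{prop}[\cite{EP,Jos}]\label{prop:basic}
The maps $t_e$ and $\tau_e$ are involutions of $OR(P)$ and $\calc(P)$ that restrict to the toggles of Section~\ref{sec:comb}. If neither of $x,y$ covers the other, then $t_xt_y=t_yt_x$.
\end{prop}

\begin{proof}
With all other labels fixed, the labels allowed at $e$ form the interval
\[
\Big[\max_{y\gtrdot e}f(y),\ \min_{y\lessdot e}f(y)\Big]\ \text{ in $OR(P)$},
\qquad
\big[0,\ 1-b_g(e)-a_g(e)\big]\ \text{ in $\calc(P)$}.
\]
Each toggle reflects this interval about its midpoint. For a $\{0,1\}$-labeling the interval is either $[0,1]$ or a point, which gives the combinatorial rule. Finally, if $x\neq y$ and neither covers the other, then neither of $t_x,t_y$ reads the label that the other changes.
\end{proof}

Let $\tog_{OR}(P)$ and $\tog_\calc(P)$ be the groups generated by these involutions, and define $t_e^*$, $\eta_e$, and $\tau_e^*$ in them by the words of Definition~\ref{def:star}.

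\subsection{The isomorphism}\label{subsec:iso}

\begin{thm}[{\cite[Theorem~3.19]{Jos}}]\label{thm:main}
Both of the diagrams below commute for every $e\in P$.
\[
\begin{CD}
\calc(P) @>{t_e^*}>> \calc(P)\\
@V{\orb}VV @VV{\orb}V\\
OR(P) @>>{t_e}> OR(P)
\end{CD}
\qquad\qquad\qquad
\begin{CD}
\calc(P) @>{\tau_e}>> \calc(P)\\
@V{\orb}VV @VV{\orb}V\\
OR(P) @>>{\tau_e^*}> OR(P)
\end{CD}
\]
The assignment $\tau_e\mapsto\tau_e^*$ extends to an isomorphism $\tog_\calc(P)\to\tog_{OR}(P)$, whose inverse sends $t_e$ to $t_e^*$.
\end{thm}

The proof uses one definition and one lemma.

\begin{defn}
For $I\in\calj(P)$, the \textbf{mixed transfer map} $\Phi_I:\calc(P)\to OR(P)$ is given by
\[
\Phi_I(g)(x):=
\begin{cases}
\orb(g)(x)&\text{if }x\notin I,\\
1-\opb(g)(x)&\text{if }x\in I.
\end{cases}
\]
\end{defn}

Both $\orb(g)$ and $1-\opb(g)$ lie in $OR(P)$. If $x<y$, then joining a chain that ends at $x$ to one that starts at $y$ shows $1-\opb(g)(x)\geq\orb(g)(y)$. So $\Phi_I(g)$ does lie in $OR(P)$. Note that $\Phi_\emptyset=\orb$.

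\begin{ex}
Let $P$ be the diamond with $p<q<s$ and $p<r<s$. List labels in the order $p,q,r,s$, and take $g=(0.1,0.2,0.4,0.3)$. Along the order ideals $\emptyset$, $\{p\}$, $\{p,q\}$, the labeling $\Phi_I(g)$ takes the values
\[
(0.8,0.5,0.7,0.3)\ \stackrel{t_p}{\longmapsto}\ (0.9,0.5,0.7,0.3)\ \stackrel{t_q}{\longmapsto}\ (0.9,0.7,0.7,0.3).
\]
The last of these is also the image under $\Phi_{\{p\}}$ of $\tau_q(g)=(0.1,0.4,0.4,0.3)$.
\end{ex}

\begin{lemma}\label{lem:key}
If $I,J\in\calj(P)$ and $I\triangle J=\{e\}$, then $\Phi_J=t_e\,\Phi_I=\Phi_I\,\tau_e$.
\end{lemma}

\begin{proof}
Toggles are involutions, so the claim is symmetric in $I$ and $J$, and we may assume $J=I\cup\{e\}$. Then every element below $e$ is in $I$, and no element above $e$ is. Let $g\in\calc(P)$ and $f=\Phi_I(g)$. We compare the three labelings $\Phi_J(g)$, $t_e(f)$, and $\Phi_I(\tau_e g)$.

At $x\neq e$, the first two equal $f(x)$ by definition. So does the third, because $f(x)$ does not involve $g(e)$. Indeed, if $x\in I$, then $f(x)$ uses only labels at elements $\leq x$, and $e\not\leq x$. If $x\notin I$, then it uses only labels at elements $\geq x$, and $e\not\geq x$.

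At $e$, write $a=a_g(e)$ and $b=b_g(e)$. By~\eqref{eq:ab}, we have $\max_{y\gtrdot e}f(y)=a$ and $\min_{y\lessdot e}f(y)=1-b$. Therefore
\begin{align*}
\Phi_J(g)(e)&=1-\big(g(e)+b\big),\\
t_e(f)(e)&=a+(1-b)-\big(g(e)+a\big),\\
\Phi_I(\tau_e g)(e)&=\big(1-b-g(e)-a\big)+a,
\end{align*}
and these are equal.
\end{proof}

Each initial segment of a linear extension $(x_1,\dots,x_m)$ of an order ideal $I$ is again an order ideal. Adding the $x_i$ one at a time, we get
\begin{equation}\label{eq:sweep}
\Phi_I=t_{x_m}\cdots t_{x_1}\,\orb=\orb\,\tau_{x_1}\cdots\tau_{x_m}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:comb}]
Let $I=\{x\in P\mid x<e\}$. Both $I$ and $I\cup\{e\}$ are order ideals, so Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:match}
\Phi_I\,\tau_e=t_e\,\Phi_I.
\end{equation}
By~\eqref{eq:sweep}, $\Phi_I=\eta_e^{-1}\,\orb$. Thus~\eqref{eq:match} says $\orb\,\tau_e=\eta_e t_e\eta_e^{-1}\,\orb$, which is the right diagram.

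For the left diagram, let $\sigma=\tau_{e_1}\cdots\tau_{e_k}$ and $K=I\setminus\{e_1,\dots,e_k\}$. The $e_i$ are the maximal elements of $I$, so removing any of them leaves an order ideal. Applying the lemma once for each $e_i$ gives $\Phi_K\,\sigma=\Phi_I$ and $\Phi_I\,\sigma=\Phi_K$. With~\eqref{eq:match}, this yields
\[
\Phi_K\,t_e^*=\Phi_K\,\sigma\tau_e\sigma=\Phi_I\,\tau_e\sigma=t_e\,\Phi_I\,\sigma=t_e\,\Phi_K.
\]
By~\eqref{eq:sweep}, $\Phi_K=w\,\orb$, where $w$ is a product of toggles $t_x$ with $x\in K$. No such $x$ covers or is covered by $e$, so $w$ commutes with $t_e$. Canceling $w$ leaves $\orb\,t_e^*=t_e\,\orb$.

The map $\gamma\mapsto\orb\,\gamma\,\orb^{-1}$ is an injective homomorphism on $\tog_\calc(P)$. It sends each $\tau_e$ to $\tau_e^*$, so its image lies in $\tog_{OR}(P)$. It sends each $t_e^*$ to $t_e$, so its image is all of $\tog_{OR}(P)$. This proves Theorem~\ref{thm:main}. Restricting the diagrams to $\{0,1\}$-labelings, and conjugating by $\bfI$ in place of $\orb$, proves Theorem~\ref{thm:comb}.
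\end{proof}

\subsection{Rowmotion and gyration}\label{subsec:row}
The results of this subsection are stated for polytopes, and restrict to $\cala(P)$ and $\calj(P)$. Let $\comp(f)=1-f$. \textbf{Rowmotion} on the two polytopes is defined by
\[
\row_\calc:=\opb^{-1}\,\comp\,\orb,\qquad \row_{OR}:=\orb\,\opb^{-1}\,\comp.
\]

\begin{cor}[{\cite{EP}; \cite[Theorems~3.20 and~3.21]{Jos}}]
For every linear extension $(x_1,\dots,x_n)$ of $P$, we have $\row_{OR}=t_{x_1}\cdots t_{x_n}$ and $\row_\calc=\tau_{x_n}\cdots\tau_{x_1}$.
\end{cor}

\begin{proof}
Since $\Phi_P=\comp\,\opb$, we have $\row_{OR}=\orb\,\Phi_P^{-1}$ and $\row_\calc=\Phi_P^{-1}\,\orb$. Now use~\eqref{eq:sweep} with $I=P$.
\end{proof}

Next suppose that $P$ is graded, with its minimal elements in rank $0$. For each integer $i$, let $T_i$ and $S_i$ be the products of the $t_x$ and of the $\tau_x$ over all $x$ of rank $i$; an empty rank gives the identity. The two kinds of \textbf{gyration}, due to Striker~\cite{StrRS} and Joseph~\cite{Jos} respectively, are
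\[
\gyr_{OR}:=(T_1T_3T_5\cdots)(\cdots T_4T_2T_0),\qquad
\gyr_\calc:=(S_0S_2S_4\cdots)(\cdots S_5S_3S_1).
\]

\begin{cor}[{\cite[Theorem~2.34 and \S3.4]{Jos}}]
If $P$ is graded, then $\orb\,\gyr_\calc=\gyr_{OR}\,\orb$.
\end{cor}

\begin{proof}
Write $\Phi_i$ for the mixed transfer map of the order ideal of elements of rank less than $i$, so that $\Phi_{-1}=\orb$. By Lemma~\ref{lem:key}, composing with $T_i$ on the left or with $S_i$ on the right exchanges $\Phi_i$ and $\Phi_{i+1}$. Hence
\[
\Phi_{i-1}S_i=T_{i-1}\Phi_{i+1}\qquad\text{and}\qquad \Phi_{i+1}S_{i-1}=T_i\Phi_{i-1}.
\]
Choose an even $N$ at least as large as every rank. Use the first identity for $i=0,2,\dots,N$, and then the second for $i=N,\dots,2,0$. The result is
\[
\Phi_{-1}(S_0S_2\cdots S_N)(S_{N-1}\cdots S_1S_{-1})
=(T_{-1}T_1\cdots T_{N-1})(T_N\cdots T_2T_0)\,\Phi_{-1},
\]
which is the claim.
\end{proof}

\section{Future directions}\label{sec:future}

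The proof carries over to the commutative birational setting of~\cite{JR}, written in our order-reversing convention. Take labels in $\mathbb{R}_{>0}$, and replace maxima, sums, differences, and the constants $0$ and $1$ by sums, products, quotients, and the constants $1$ and $C>0$. A minimum of labels $u_j$ becomes $(\sum_j u_j^{-1})^{-1}$, and~\eqref{eq:ab} now serves to define $a_g$ and $b_g$ recursively. The three values in Lemma~\ref{lem:key} become
\[
\frac{C}{g(e)\,b},\qquad \frac{a\cdot(C/b)}{g(e)\,a},\qquad \frac{C}{b\,g(e)\,a}\cdot a,
\]
which again agree, and the deduction of the theorem is unchanged.

We have not treated the noncommutative isomorphism of~\cite{JR}. There the toggles are no longer involutions and the order of the factors matters, so Lemma~\ref{lem:key} would need a modified form. It would also be interesting to know whether the maps $\Phi_I$ have analogues for the independence posets of~\cite{TW}.

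\end{document}
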